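\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Black hole induced spins from hyperbolic encounters at large mass ratios:\\ maximum spin and ultrarelativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A black hole can gain spin by scattering off another one. The first simulations of this effect found $\chi\lesssim 0.2$ for equal masses, and $\chi\simeq 0.8$ in an unequal-mass run that ended in a merger. We study the problem analytically, at leading order in the mass of the lighter black hole. First, we show that a sequence of encounters close to the capture threshold, with no merger, can bring a Schwarzschild black hole arbitrarily close to a limiting spin $\chi_*(v)$, which we obtain in closed form as a function of the asymptotic speed $v$. It equals $0.9126$ for slow encounters and reaches the Kerr bound exactly at $v=c/2$. We also give the relation between spin and mass along the sequence. Second, we obtain the spin induced in one distant encounter uniformly in the Lorentz factor $\gamma$, by summing the leading high-energy terms of all post-Minkowskian orders. The known $b^{-6}$ dependence on the impact parameter holds only for $b\gg\gamma m_1$, where $m_1$ is the larger mass. In the opposite regime it is replaced by $\chi\simeq 1281\,E_2^2m_1^3/b^5$, where $E_2$ is the energy of the projectile. This last term comes entirely from the multipoles $l\geq 3$.
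\end{abstract}

\keywords{Black holes; gravitational waves}

\maketitle

\section{\label{sec:introduction}Introduction}

The spins measured in gravitational wave events such as GW190521~\cite{GW190521} carry information about how black holes form. Primordial black holes, for instance, are expected to be born with very little spin~\cite{Chiba}. To use this as a test of their origin, one has to know which processes can spin up a black hole later on, and by how much.

Hyperbolic encounters are one such process. Nelson {\it et al.}~\cite{Nelson} found numerically that two equal, nonspinning black holes can separate with spins $\chi\approx0.2$. Jaraba and Garc\'ia-Bellido~\cite{JGB} showed that, for unequal masses, the heavier black hole takes the larger spin. They reported $\chi\simeq0.8$ for a mass ratio of $0.1$, in a run that ended in a merger, and proposed weak-field estimates of the trends. Other simulations have included initial spins~\cite{RJG,Kogan} and larger boosts~\cite{Sperhake,Zhu}.

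Analytically, the effect is the absorption of angular momentum by the horizon~\cite{TP,Poisson}. Post-Newtonian fluxes were applied to scattering in Ref.~\cite{CG}, and test-mass fluxes on generic orbits were studied in Ref.~\cite{Gamba}. In the post-Minkowskian (PM) expansion, the leading changes of mass~\cite{GR,JR} and spin~\cite{Cipriani,Bautista} are known for any velocity. That expansion fails when the tide becomes shorter than the light-crossing time of the black hole. Mohsenvand~\cite{Mohsenvand} has recently resummed the absorbed \emph{energy} in this regime.

We will address two questions that, to our knowledge, remain open. The first is how large a spin can be built up by encounters alone. This is the analogue of the limits known for accretion~\cite{Bardeen,Thorne} and for repeated mergers~\cite{Kesden}; spin-up by an external wave of fixed frequency was considered in Ref.~\cite{wave}. The second is what replaces the PM formula for the \emph{spin} at high energy. This regime is reached whenever the mass ratio is lowered far enough at fixed momentum, which is how it was varied in Ref.~\cite{JGB}.

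The paper is organized as follows. In Sec.~\ref{sec:setup}, we specify the encounters. In Sec.~\ref{sec:max}, we find the limiting spin, and in Sec.~\ref{sec:distant} we treat distant encounters. We compare with earlier results in Sec.~\ref{sec:comparison} and conclude in Sec.~\ref{sec:conclusions}. The derivations are given in Apps.~\ref{app:whirl} and~\ref{app:distant}.

We set $G=c=1$.

\section{\label{sec:setup}Orbits and initial conditions}

The heavier black hole has mass $m_1$, angular momentum $S_1$ and spin $\chi=S_1/m_1^2$. The lighter one, which we call the projectile, is nonspinning and has mass $m_2=qm_1$, with $q\ll1$. In the rest frame of $m_1$, it arrives with speed $v$, Lorentz factor $\gamma$ and impact parameter $b$. Its energy and angular momentum per unit mass are $\gamma$ and $L=\gamma vb$. When there are several encounters, they all take place in the same plane, so that the spin stays orthogonal to it.

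We work in black hole perturbation theory, always taking $q\to0$ before any other limit. The projectile then follows a geodesic, and the changes $\Delta m_1$ and $\Delta S_1$ are the integrated horizon fluxes, of order $m_2^2$. This description is exact in $m_1$.

For each $v$, a critical impact parameter $b_c$ separates scattering from capture. As $b\to b_c^+$, the projectile whirls for a time $T\propto-\ln(b-b_c)$ near the unstable circular orbit of specific energy $\gamma$, and then escapes~\cite{PK}. With $y=\sqrt{r/m_1}$, prograde circular orbits have specific energy and angular velocity~\cite{BPT}
\begin{equation}
\label{eq:circular}
E=\frac{y^3-2y+\chi}{y^{3/2}\sqrt{y^3-3y+2\chi}},\qquad
m_1\Omega=\frac{1}{y^3+\chi}.
\end{equation}
The energy decreases from infinity at the light ring to $1$ at the marginally bound orbit, and is below $1$ farther out. Hence there is exactly one prograde whirl orbit for each $\gamma>1$ and $0\leq\chi<1$. The angular velocity of the horizon is given by
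\begin{equation}
\label{eq:OmegaH}
m_1\Omega_H=\frac{\chi}{2\left(1+\sqrt{1-\chi^2}\right)}.
\end{equation}

\section{\label{sec:max}Maximum induced spin}

\subsection{General behaviour near the threshold}

When the whirl is long, it dominates the absorption. Up to terms that are $o(T)$, we have (App.~\ref{app:flux})
\begin{equation}
\label{eq:whirlflux}
\Delta S_1=m_2^2\,\mathcal A\,(\Omega-\Omega_H)\,T,\qquad
\Delta m_1=\Omega\,\Delta S_1.
\end{equation}
Here $\mathcal A(\chi,y)\geq0$, and at fixed $\chi$ it can vanish only at isolated radii. It follows that
\begin{equation}
\label{eq:dchi}
\Delta\chi=q^2\mathcal A\,T\,(\Omega-\Omega_H)\,(1-2\chi m_1\Omega).
\end{equation}
For prograde orbits, the last factor is $(y^3-\chi)/(y^3+\chi)$, which is positive because $y>1$. For retrograde orbits, $\Omega<0$ and the spin cannot grow. Thus a whirl can increase the spin only if it is faster than the horizon.

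\subsection{\label{sec:repeated}Repeated encounters}

Each encounter changes both $\Omega_H$ and the whirl orbit available to the next projectile. The competition between the two frequencies can be solved exactly. We show in App.~\ref{app:corotation} that
\begin{equation}
\label{eq:criterion}
\Omega>\Omega_H\quad\Longleftrightarrow\quad\chi<\chi_*(v),
\end{equation}
where
\begin{equation}
\label{eq:chistar}
\chi_*(v)=
\begin{cases}
\sqrt{w^3(2-w^3)}, & v<1/2,\\[2pt]
1, & v\geq1/2,
\end{cases}
\end{equation}
and $w$ is the only positive root of
\begin{equation}
\label{eq:quartic}
w^4+2w^3-2w=4v^2.
\end{equation}
Some values are listed in Table~\ref{tab:chistar}.

\begin{table}[b]
\caption{\label{tab:chistar}Limiting spin for several asymptotic speeds, from Eqs.~\eqref{eq:chistar} and~\eqref{eq:quartic}.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$v$ & $w$ & $\chi_*$\\\hline
$\to0$ & 0.8393 & 0.9126\\
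0.1 & 0.8479 & 0.9206\\
0.2 & 0.8719 & 0.9415\\
0.3 & 0.9078 & 0.9678\\
0.4 & 0.9516 & 0.9904\\
0.5 & 1 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

This leads to our first result. \emph{For any $\chi_f<\chi_*(v)$, a finite sequence of encounters with speeds at most $v$ takes a Schwarzschild black hole to a spin of at least $\chi_f$, with every projectile escaping to infinity. Above $\chi_*(v)$, no whirl with a speed at most $v$ increases the spin.}

The second statement follows from Eqs.~\eqref{eq:dchi} and~\eqref{eq:criterion}, since $\chi_*$ is nondecreasing in $v$. For the first one, take any $\chi\in[0,\chi_f]$. We can choose $v'\leq v$, as close to $v$ as we wish, such that $\chi<\chi_*(v')$ and $\mathcal A>0$. The coefficient of $T$ in Eq.~\eqref{eq:dchi} is then positive in a neighbourhood of $\chi$. Finitely many such neighbourhoods cover $[0,\chi_f]$, so this coefficient can be kept above a positive constant.

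We now fix $T/m_1$ large enough for the whirl to dominate over the $o(T)$ terms. We then fix $q$ small enough for the geodesic approximation to hold on these orbits. In particular, the energy lost by the projectile, of order $q^2T$, is smaller than its kinetic energy $(\gamma-1)qm_1$, and it escapes. Each encounter raises $\chi$ by at least a fixed amount, so finitely many of them reach $\chi_f$.

For $v\geq1/2$, the result cannot be improved, since $\chi_*$ is the Kerr bound. For $v<1/2$, $\chi_*$ is the limit for encounters dominated by the whirl. We have not shown that other orbits are unable to exceed it.

\subsection{Spin versus mass}

The function $\mathcal A$ cancels in the ratio $\Delta S_1/\Delta m_1$. Therefore, for long whirls at a given speed, the black hole follows a definite curve in the $(m_1,\chi)$ plane. In App.~\ref{app:track}, we obtain it in parametric form,
\begin{align}
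\label{eq:trackchi}
\chi&=\frac{s\,(2-s-v^2s^2)}{\gamma\,(1-v^2s^2)^{3/2}},\\
\label{eq:trackm}
\ln\mu&=\int_s^{s_0}\frac{(2+v^2\sigma^2)\,d\sigma}{\sigma(\sigma+2)(1-v^2\sigma^2)}.
\end{align}
Here $\mu$ is the mass in units of its initial value. The parameter $s$ decreases from $s_0=4/(1+\sqrt{1+8v^2})$, where $\chi=0$, and $s=1$ corresponds to $\chi=1$.

For slow encounters, $\chi=s(2-s)$ and $\mu=(s+2)/2s$, which gives
\begin{equation}
\label{eq:slowtrack}
\chi=\frac{8(\mu-1)}{(2\mu-1)^2}.
\end{equation}
The spin reaches $0.8$ when the mass has grown by $19\%$, and approaches $0.9126$ as $\mu\to1.272$.

For $v\geq1/2$, the Kerr bound is approached at a finite mass. Equation~\eqref{eq:trackm} gives $\mu=1.58$ for $v=1/2$. For $v\to1$, we have $s_0\simeq1+2(1-v)/3$, and the integral tends to $\frac12\ln[(1-v)/(1-vs_0)]\to\frac12\ln3$. Hence $\mu\to\sqrt3$, to be compared with Bardeen's $\sqrt6$ for disk accretion~\cite{Bardeen}.

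\subsection{A single encounter}

In a single encounter, the duration of the whirl is limited by radiation reaction. Gundlach {\it et al.}~\cite{GABN} showed, in the adiabatic approximation, that a finely tuned projectile drifts along the unstable circular orbits of Schwarzschild with decreasing $E$. It can escape as long as $E\geq1$. Let $f_H(E)$ be the fraction of the energy loss that enters the horizon. Applying $dS_1=dm_1/\Omega$ to their solution, the largest spin is
\begin{equation}
\label{eq:single}
\chi_{\rm max}=q\int_1^\gamma f_H(E)\,y^3(E)\,dE
\end{equation}
at leading order in $q$.

Near the light ring, $y^3\to3\sqrt3$. There, the multipole fluxes at the horizon and at infinity both behave as $1/l$ up to a cutoff $l\sim E^2$, and their relative difference is $O(l^{-1/2})$~\cite{BBCHK,Barausse}. Hence $f_H=1/2+O(1/\ln E)$ and
\begin{equation}
\label{eq:half}
\chi_{\rm max}=\frac{3\sqrt3}{2}\,\gamma q\left[1+O(1/\ln\gamma)\right].
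\end{equation}
This corollary of Refs.~\cite{GABN,BBCHK,Barausse} is half of the spin $3\sqrt3\,\gamma q$ left by the prompt capture of the same projectile just below the threshold. It is not used in the rest of the paper.

\section{\label{sec:distant}Towards the ultrarelativistic limit: distant encounters}

We now consider one encounter with $b\gg m_1$ and no initial spin. At fixed $\gamma$, the leading PM term~\cite{Cipriani}, which we recall in App.~\ref{app:checks}, is
\begin{equation}
\label{eq:LO}
\chi_{\rm PM}=\frac{\pi}{2}\,\gamma\,(7\gamma^2-3)\,\frac{m_1^4m_2^2}{b^6}.
\end{equation}
The tide lasts for a time $b/\gamma$, so this expression requires that
\begin{equation}
x=\gamma m_1/b
\end{equation}
be small. We now remove this restriction.

\subsection{Arbitrary Lorentz factor}

Let $\Gamma_l(m_1\omega)$ be the probability that a gravitational wave of frequency $\omega$ and multipole $l$ is absorbed by a Schwarzschild black hole. In App.~\ref{app:distant}, we show that for $\gamma\gg1$ and any $x$, the induced angular momentum along the orbital one is
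\begin{equation}
\label{eq:main}
S_1=\frac{m_2^2}{2\pi\gamma^3}\int_0^\infty\frac{dz}{z}\sum_{l\geq2}(2l+1)\,\Gamma_l(xz)\,W_l(z),
\end{equation}
where
\begin{align}
\nonumber
W_l(z)={}&(l-1)(l+2)\,K_1(z)K_2(z)\\
\label{eq:W}
&+(l-2)(l+3)\,K_2(z)K_3(z)
\end{align}
and the $K_n$ are modified Bessel functions. The neglected terms are of relative order $m_1/b$ and $1/\gamma$, or smaller. Every term in the sum is positive, so the induced spin is always aligned with the orbital angular momentum.

Equations~\eqref{eq:LO} and~\eqref{eq:main} combine into our second result,
\begin{equation}
\label{eq:uniform}
\chi=\chi_{\rm PM}\,\mathcal F(x)\,[1+o(1)],
\end{equation}
with
\begin{equation}
\label{eq:F}
\mathcal F(x)=\frac{1}{7\pi^2x^6}\int_0^\infty\frac{dz}{z}\sum_{l\geq2}(2l+1)\,\Gamma_l(xz)\,W_l(z).
\end{equation}
\emph{This holds as $m_1/b\to0$, uniformly for all $\gamma\geq\gamma_0$,} where $\gamma_0>1$ is arbitrary. Indeed, if $\gamma$ stays bounded, then $x\to0$ and $\mathcal F\to1$ (see below), which gives Eq.~\eqref{eq:LO}. If $\gamma\to\infty$, then $m_1^2\chi_{\rm PM}\simeq7\pi m_2^2x^6/2\gamma^3$, which gives Eq.~\eqref{eq:main}.

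For small $x$, the quadrupole dominates, with $\Gamma_2(u)=\frac{256}{225}u^6(1+2\pi u+\dots)$~\cite{Page,Mohsenvand}. Using
\begin{equation}
\label{eq:moments}
\int_0^\infty\! z^5K_1K_2\,dz=\frac{315\pi^2}{1024},\quad
\int_0^\infty\! z^6K_1K_2\,dz=\frac{32}{5},
\end{equation}
we get
\begin{equation}
\label{eq:smallx}
\mathcal F(x)=1+\frac{65536}{1575\pi}\,x+\dots\simeq1+13.2\,x+\dots
\end{equation}
Higher terms give the fastest-growing part in $\gamma$ of each successive PM order. The correction to Eq.~\eqref{eq:LO} is already of order one at $x\sim0.1$.

\subsection{The shock wave limit}

Let now $x\to\infty$, and write $E_2=\gamma m_2$. The field of the projectile becomes an Aichelburg-Sexl shock wave~\cite{AS}.

The sum $\sum_l(2l+1)l^2\Gamma_l(u)$ is $O(u^6)$ for small $u$. It is $O(u^4)$ for large $u$, because only the waves with $l\lesssim3\sqrt3\,u$ are absorbed. Hence the $K_1K_2$ term contributes $O(x^4)$ to the integral in Eq.~\eqref{eq:main}. In the other term, we set $u=xz$ and use that $z^5K_2K_3$ increases to $16$ as $z\to0$. That term grows as $x^5$, and we obtain
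\begin{equation}
\label{eq:shock}
\chi\simeq\kappa\,\frac{E_2^2\,m_1^3}{b^5},
\end{equation}
where
\begin{equation}
\label{eq:kappa}
\kappa=\frac{8}{\pi}\sum_{l\geq3}(2l+1)(l-2)(l+3)\int_0^\infty\frac{\Gamma_l(u)}{u^6}\,du.
\end{equation}

The same sum occurs in a different problem, the energy absorbed from an octupolar impulsive wave. It was evaluated numerically in Ref.~\cite{Mohsenvand}, whose Eq.~(3.5) and Table~2 give $N_2=\kappa m_1^5/4=20.022\,m_1(2m_1)^4$. Therefore,
\begin{equation}
\kappa\simeq1281.
\end{equation}

The quadrupole is absent from Eq.~\eqref{eq:kappa}. Near the black hole, the shock is a plane wave with azimuthal number $|m|=2$ around its direction of motion, plus a gradient with $|m|=3$. A spin orthogonal to that direction arises from their interference, which requires $l\geq3$. Thus \emph{the quadrupolar torque alone cannot describe this regime}, even if its full frequency dependence is kept.

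\section{\label{sec:comparison}Comparison with previous results}

\subsection{Largest spins}

The value $\chi\simeq0.8$ in Ref.~\cite{JGB} was reached in a single event that ended in a merger. Section~\ref{sec:repeated} shows that it can be exceeded with no merger, at any nonzero speed, if encounters are repeated. Our expansion does not apply to that simulation itself, where the energy of the projectile is comparable to $m_1$.

For equal masses, Ref.~\cite{Kogan} found that the spin-up at threshold decreases with the initial spin. This agrees qualitatively with the factor $\Omega-\Omega_H$ in Eq.~\eqref{eq:dchi}. That the torque changes sign at corotation is well known for bound orbits~\cite{Hughes}. What we add is its solution on the unbound whirl orbits, and the resulting limit and evolution law.

\subsection{Trends for distant encounters}

The estimates in Ref.~\cite{JGB} identify the frame-dragging rate with a rotation of the black hole. At large $b$ and small $q$, they scale as $m_1m_2/b^2$. The absorbed angular momentum is instead quadratic in $m_2$. By Eq.~\eqref{eq:uniform}, it falls as $b^{-5}$ for $m_1\ll b\ll\gamma m_1$ and as $b^{-6}$ for $b\gg\gamma m_1$.

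The PM expression~\eqref{eq:LO} underestimates the spin at small $x$, as Eq.~\eqref{eq:smallx} shows. At large $x$, we have $\mathcal F\simeq2\kappa/(7\pi x)\simeq117/x$, so it eventually overestimates it by an unbounded factor. In particular, at fixed $E_2$ and $b$, Eq.~\eqref{eq:LO} grows linearly with $\gamma$, whereas Eq.~\eqref{eq:uniform} has a finite limit.

\section{\label{sec:conclusions}Conclusions}

We have shown that hyperbolic encounters with light projectiles can take a Schwarzschild black hole arbitrarily close to the spin $\chi_*(v)$ of Eq.~\eqref{eq:chistar}. This exceeds $0.91$ for every speed, and equals the Kerr bound for $v\geq1/2$. The mass gained on the way is given by Eqs.~\eqref{eq:trackchi} and~\eqref{eq:trackm}.

We have also obtained the spin induced by a distant encounter, uniformly up to arbitrarily large boosts. It connects the known PM result with a new $b^{-5}$ law, produced by the multipoles $l\geq3$.

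All these results are of leading order in the lighter mass. They do not determine the largest spin in a single encounter of comparable masses, which remains a problem for numerical relativity. It is also open whether inclined orbits, or orbits with no whirl, can exceed $\chi_*(v)$ for $v<1/2$.

Finally, reaching $\chi_*$ takes many coplanar encounters with finely tuned impact parameters. It is therefore a statement about what the mechanism allows. Typical spins induced in dense clusters should be far smaller, since simulated cluster encounters are far from relativistic~\cite{Barcelo}.

\appendix

\section{\label{app:whirl}Spin induced near the capture threshold}

\subsection{\label{app:flux}Horizon fluxes}

For an equatorial orbit, the Teukolsky amplitudes at the horizon have the form
\begin{equation}
Z_{lm\omega}=\int dt\,e^{i\omega t-im\phi(t)}\,\mathcal I_{lm\omega}(r,\dot r).
\end{equation}
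During the whirl, $r$ and $\phi-\Omega t$ differ from constants by terms that decay exponentially with the time to the nearest end of the whirl. Up to a phase, $Z_{lm\omega}$ is then the circular value of $\mathcal I_{lm\omega}$ times $\int_{-T/2}^{T/2}e^{i(\omega-m\Omega)t}dt$, plus a remainder that stays bounded as $T\to\infty$. Therefore,
\begin{equation}
|Z_{lm\omega}|^2/T\to2\pi\,\delta(\omega-m\Omega)\,|\mathcal I_{lm\omega}|^2,
\end{equation}
and the absorption is $T$ times the circular-orbit flux, up to $o(T)$.

Each mode carries energy and angular momentum into the horizon in the ratio $\omega/m$. Its energy flux is $\omega(\omega-m\Omega_H)$ times a nonnegative factor~\cite{TP}. Setting $\omega=m\Omega$ and summing over modes gives Eq.~\eqref{eq:whirlflux}, where $\mathcal A$ is a sum of nonnegative terms.

The $l=m=2$ term is analytic in the orbital radius outside the light ring. It does not vanish at large radius, where it gives the usual tidal torque~\cite{Poisson}. Its zeros, if there are any, are thus isolated, and so are those of $\mathcal A$.

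\subsection{\label{app:corotation}The corotating orbit}

In the rest of this appendix, we measure lengths in units of $m_1$. For $0<\chi<1$, we define $w\in(0,1)$ by
\begin{equation}
w^3=1-\sqrt{1-\chi^2},\qquad\chi^2=w^3(2-w^3),
\end{equation}
so that $w$ increases with $\chi$. Equation~\eqref{eq:OmegaH} gives
\begin{equation}
\chi\Omega_H=\frac{w^3}{2},\qquad\Omega_H^2=\frac{w^3}{4(2-w^3)}.
\end{equation}

Let $y_c$ be the solution of $\Omega=\Omega_H$, that is, $(y_c^3+\chi)\Omega_H=1$. Then
\begin{equation}
y_c^3\Omega_H=1-\frac{w^3}{2},\qquad(y_c\Omega_H)^3=\frac{w^3}{8},
\end{equation}
and so $y_c\Omega_H=w/2$. The two polynomials in Eq.~\eqref{eq:circular} become
\begin{align}
(y_c^3-2y_c+\chi)\,\Omega_H&=1-w,\\
\nonumber
(y_c^3-3y_c+2\chi)\,\Omega_H&=1-\tfrac32w+\tfrac12w^3\\
\label{eq:timelike}
&=\tfrac12(1-w)^2(2+w).
\end{align}
We have $y_c^3=(2-w^3)^2/\chi>1$. For $y>1$, the function $y^3-3y+2\chi$ is increasing and vanishes at the light ring. Since Eq.~\eqref{eq:timelike} is positive, the corotating orbit lies outside the light ring.

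The factors $1-w$ cancel in its energy $E_c$, leaving $E_c^{-2}=(2+w)(2-w^3)/4$, or
\begin{equation}
\label{eq:Ec}
4\left(1-E_c^{-2}\right)=g(w)\equiv w\,(w^3+2w^2-2).
\end{equation}

Now, $\Omega$ decreases with $y$, so the whirl orbit has $\Omega>\Omega_H$ if and only if it lies inside $y_c$. By the behaviour of $E(y)$ described after Eq.~\eqref{eq:circular}, this is equivalent to $\gamma>E_c$, that is, to $4v^2>g(w)$.

The function $g$ is negative for $0<w<w_0$, where $w_0=0.83929$ is the positive root of $w^3+2w^2=2$. It is increasing for $w>w_0$, and $g(1)=1$. If $v\geq1/2$, the inequality thus holds for all $w<1$. If $v<1/2$, it holds exactly below the root of Eq.~\eqref{eq:quartic}. For $\chi=0$, we trivially have $\Omega>\Omega_H=0$. This proves Eqs.~\eqref{eq:criterion}--\eqref{eq:quartic}.

\subsection{\label{app:track}Evolution of mass and spin}

With $X=L-\chi\gamma$ and $P=\gamma v$, the equatorial radial equation is $\dot r^2=R(r)$, where
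\begin{equation}
R=P^2+\frac2r-\frac{C}{r^2}+\frac{2X^2}{r^3},\quad
C=(\chi+\gamma X)^2-P^2X^2.
\end{equation}
On the whirl orbit, $R=R'=0$. Writing $X=kr$, the conditions $R+rR'/2=0$ and $R'=0$ read
\begin{equation}
k^2=1+P^2r,\qquad C=r(1+3k^2).
\end{equation}
Together, they give $(\chi+\gamma X)^2=r(1+k^2)^2$. On the prograde branch $X>0$, and so
\begin{equation}
\chi=y(1+k^2)-\gamma ky^2.
\end{equation}

We now introduce $s=\gamma y/k$. Then $k^{-2}=1-v^2s^2$ and $y=sk/\gamma$, which yields Eq.~\eqref{eq:trackchi}. From it,
\begin{align}
\label{eq:dchids}
\frac{d\chi}{ds}&=-\frac{k^5}{\gamma}\,(s-1)(2+v^2s^2),\\
\label{eq:y3chi}
y^3-\chi&=\frac{sk^3}{\gamma}\,(s-1)(s+2).
\end{align}
Finally, $dS_1=dm_1/\Omega$ implies
\begin{equation}
\frac{d\chi}{d\ln\mu}=(y^3+\chi)-2\chi=y^3-\chi.
\end{equation}
Dividing Eq.~\eqref{eq:dchids} by Eq.~\eqref{eq:y3chi} gives $d\ln\mu/ds$, and hence Eq.~\eqref{eq:trackm}.

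\section{\label{app:distant}Spin induced by a distant encounter}

\subsection{Mode amplitudes}

We use Schwarzschild coordinates, with $f=1-2m_1/r$, the advanced time $V=t+r_*$, and the null vectors
\begin{equation}
\ell=\frac1f\partial_t+\partial_r,\qquad
e=\frac{1}{\sqrt2\,r}\left(\partial_\theta+\frac{i}{\sin\theta}\partial_\phi\right).
\end{equation}
The projectile comes from the direction $\theta=0$, in the half-plane $\phi=0$. Its orbital angular momentum then points along the Cartesian $y$ axis.

For $\omega>0$, let $h^{lm}_{ab}$ be the vacuum perturbation with no outgoing wave at infinity, normalized by
\begin{equation}
\label{eq:norm}
h^{lm}_{ab}\simeq\frac{e^{-i\omega V}}{r}\,{}_{-2}Y_{lm}\,e_ae_b,\qquad r\to\infty.
\end{equation}
Its overlap with the source, of four-velocity $u^a$, is
\begin{equation}
\label{eq:I}
I_{lm}=m_2\int d\tau\,\overline{h^{lm}_{ab}}\,u^au^b.
\end{equation}

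The energy absorbed in this mode is $2\Gamma_l|I_{lm}|^2d\omega$. This is the usual Green function formula~\cite{Chrzanowski}, and we recall how it is normalized. For the Regge-Wheeler or Zerilli equation with source $\mathcal S$, let $\psi_{\rm in}$ have unit incident amplitude and transmission amplitude $\mathcal T_l$, and let $\psi_{\rm up}\to e^{i\omega r_*}$ at infinity. The retarded solution has amplitude $\int\psi_{\rm in}\mathcal S/2i\omega$ at infinity and $\mathcal T_l\int\psi_{\rm up}\mathcal S/2i\omega$ at the horizon. The absorption formula thus has the same constant as the emission formula, times $\Gamma_l=|\mathcal T_l|^2$, which is equal for both parities~\cite{Chandra}.

The constant can be read in flat space, where the emitted energy per unit frequency, solid angle and polarization is $(\omega^2/2\pi^2)|\bar\epsilon_{ab}\tilde T^{ab}|^2$~\cite{Weinberg}. A superposition of plane waves with a unit-norm angular weight contains spherical waves of amplitude $2\pi/\omega r$. The constant is then $(\omega^2/2\pi^2)(2\pi/\omega)^2=2$.

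A mode carries angular momentum $m/\omega$ per unit energy. By spherical symmetry, the $y$ component follows by replacing $m$ with the matrix $J_y=(J_+-J_-)/2i$. The modes of the other polarization are the mirror images of Eq.~\eqref{eq:norm} in the orbital plane. This reflection preserves both the source and $J_y$, so they contribute equally. Altogether,
\begin{align}
\label{eq:Emodes}
\Delta m_1&=4\int_0^\infty d\omega\sum_{lm}\Gamma_l\,|I_{lm}|^2,\\
\label{eq:Smodes}
S_1&=4\int_0^\infty\frac{d\omega}{\omega}\sum_{lm}\Gamma_l\,c_{lm}\,{\rm Im}\left(\bar I_{l,m+1}I_{lm}\right),
\end{align}
with $c_{lm}=\sqrt{(l-m)(l+m+1)}$. We abbreviate
\begin{equation}
\alpha=c_{l1},\qquad\beta=c_{l2},\qquad N=\sqrt{(2l+1)/4\pi}.
\end{equation}

\subsection{The relevant part of the orbit}

We first take $\gamma\gg1$ and $\omega b\gg1$, and return to lower frequencies in App.~\ref{app:errors}. The geodesic obeys $\dot r^2=\gamma^2-f(1+L^2/r^2)$, so that
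\begin{equation}
\label{eq:Vdot}
\dot V=\frac{\gamma+\dot r}{f}=\frac{1+L^2/r^2}{\gamma-\dot r}.
\end{equation}

The integrand of Eq.~\eqref{eq:I} is $e^{i\omega V}$ times a smooth function that varies over a proper time $r/\gamma$. During this time, the phase advances by at least about $\omega b^2/2r$ on the incoming branch, and $\omega r$ on the outgoing one. Repeated integration by parts then shows that the outgoing branch and the region $r\ll\omega b^2$ do not contribute at any power of $1/\omega b$. If $\omega b\gg\gamma$, the phase is rapid everywhere and the whole integral is negligible. The amplitude is therefore built up on the incoming branch, at $r\gtrsim\omega b^2\gg b$.

In this region, to leading order,
\begin{equation}
\label{eq:orbit}
\dot r=-\gamma,\qquad\theta=\frac br,\qquad V=\frac{b^2}{2r}-\frac{r}{2\gamma^2},
\end{equation}
where we have dropped a constant in $V$. Also,
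\begin{equation}
\label{eq:projections}
u\cdot\ell=-2\gamma,\qquad u\cdot e=\frac{\gamma b}{\sqrt2\,r}.
\end{equation}
The strong field of the black hole enters only through $\Gamma_l$.

\subsection{Evaluation of the amplitudes}

Since $u^a$ is almost radial, we need the components of $h^{lm}_{ab}$ that are subleading in Eq.~\eqref{eq:norm}. In the radiation gauge, the exact mode is~\cite{Chrzanowski,Wald}
\begin{align}
\nonumber
h^{lm}_{ab}=-\frac{1}{4\omega^2}\Big\{&\ell_a\ell_b\,\delta^2
-\ell_{(a}e_{b)}\Big[D\delta+\delta\Big(D-\frac3r\Big)\Big]\\
\label{eq:CCK}
&+e_ae_b\Big(D+\frac1r\Big)\Big(D-\frac3r\Big)\Big\}\Psi.
\end{align}
Here $\Psi\simeq r^{-1}e^{-i\omega V}{}_{-2}Y_{lm}$ solves the Teukolsky equation of spin weight $-2$. The operators are $D=\ell^a\partial_a$ and $\delta=\mathcal D/\sqrt2\,r$, where $\mathcal D=\partial_\theta-(m-n\cos\theta)/\sin\theta$ on a quantity of spin weight $-n$.

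At large $r$, we can set $D=-2i\omega$. By Eq.~\eqref{eq:projections},
\begin{equation}
(u\cdot e)D-(u\cdot\ell)\,\delta=\frac{\sqrt2\,\gamma}{r}\,(\mathcal D-i\omega b),
\end{equation}
and the contraction of Eq.~\eqref{eq:CCK} becomes
\begin{equation}
\label{eq:huu}
h^{lm}_{ab}u^au^b=\frac{\gamma^2b^2}{2r^3}\,e^{-i\omega V}\left(1+\frac{i\mathcal D}{\omega b}\right)^2{}_{-2}Y_{lm}.
\end{equation}

At $\phi=0$, we have ${}_{-2}Y_{lm}=Nd^l_{m2}(\theta)$ in terms of Wigner functions. These satisfy $\mathcal D\,d^l_{mn}=c_{l,n-1}d^l_{m,n-1}$ and $d^l_{mn}=O(\theta^{|m-n|})$. In particular, $d^l_{nn}\simeq1$, $d^l_{12}\simeq\alpha\theta/2$ and $d^l_{32}\simeq-\beta\theta/2$. Let $NA_m$ denote the angular factor in Eq.~\eqref{eq:huu}. Counting $\theta$ and $1/\omega b$ as first order, we get
\begin{equation}
\label{eq:Am}
A_2=1,\qquad A_3=-\frac{\beta b}{2r},\qquad A_1=\frac{\alpha b}{2r}+\frac{2i\alpha}{\omega b}.
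\end{equation}
All the other $A_m$ are at least of second order. They enter Eq.~\eqref{eq:Smodes} two orders below the terms that we keep.

With $z=\omega b/\gamma$ and $r=\gamma b\,e^\xi$, the phase is $\omega V=-z\sinh\xi$. The radial integrals are
\begin{align}
\nonumber
\int_0^\infty\frac{dr}{r^{n+1}}\,e^{i\omega V}
&=\frac{1}{(\gamma b)^n}\int_{-\infty}^\infty d\xi\,e^{-n\xi-iz\sinh\xi}\\
&=\frac{2\,i^nK_n(z)}{(\gamma b)^n},
\end{align}
where we have shifted $\xi\to\xi-i\pi/2$. They are understood as oscillatory integrals at $r\to0$. That end does not contribute, for the same reason as the region $r\ll\omega b^2$ of the true orbit.

Substituting in Eq.~\eqref{eq:I}, with $d\tau=|dr|/\gamma$, we find
\begin{align}
I_{l2}&=-\frac{m_2N}{\gamma}\,K_2,\qquad
I_{l3}=\frac{i\,m_2N\beta}{2\gamma^2}\,K_3,\\
I_{l1}&=-\frac{i\,m_2N\alpha}{2\gamma^2}\Big(K_3-\frac4zK_2\Big)
=-\frac{i\,m_2N\alpha}{2\gamma^2}\,K_1.
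\end{align}
Therefore,
\begin{equation}
\sum_mc_{lm}\,{\rm Im}\left(\bar I_{l,m+1}I_{lm}\right)
=\frac{m_2^2N^2}{2\gamma^3}K_2\left(\alpha^2K_1+\beta^2K_3\right).
\end{equation}
Since $\alpha^2=(l-1)(l+2)$, $\beta^2=(l-2)(l+3)$ and $m_1\omega=xz$, Eq.~\eqref{eq:Smodes} is now Eq.~\eqref{eq:main}.

\subsection{\label{app:errors}Error analysis}

We estimate the neglected terms by power counting. Let $\eta=\max(1/\omega b,1/\gamma)$. In the region that contributes, $b/r\lesssim\eta$, $1/\omega r\lesssim\eta^2$ and $m_1/r\lesssim\eta\,m_1/b$. The corrections to the orbit, to the radial function and to the Wigner functions are then of relative order $l^2\eta^2$ or $\eta\,m_1/b$, for each term in Eq.~\eqref{eq:Am}.

At high frequencies, $\Gamma_l$ restricts the sum to $l\lesssim3\sqrt3\,m_1\omega$, and the Bessel functions restrict the integral to $z\lesssim1$. Hence $l\eta=O(m_1/b)$, uniformly in $l$ and $\omega$.

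For $\omega b\lesssim1$, our expansion does not apply, but the black hole responds to a slowly varying tide~\cite{Poisson}. The Fourier amplitude of that tide is $O(\gamma m_2/b^2)$, so these frequencies contribute to $S_1$ at most a term of order
\begin{equation}
\label{eq:low}
m_1^6\int_0^{1/b}\omega\,d\omega\left(\frac{\gamma m_2}{b^2}\right)^2
\sim\frac{\gamma^2m_2^2m_1^6}{b^6}.
\end{equation}
For $1/b\lesssim\omega\lesssim1/m_1$, the individual terms in $dS_1/d\omega$ are $O(\gamma^2m_2^2m_1^6/b^5)$. Their corrections of relative order $(\omega b)^{-2}$ integrate to the same size as Eq.~\eqref{eq:low}.

Equation~\eqref{eq:main} itself is of order $\gamma^2m_2^2m_1^5b^{-5}\min(x,1)$. The total relative error is thus $O(m_1/b)+O(1/\gamma)$, for any $x$.

\subsection{\label{app:checks}Checks}

First, Eq.~\eqref{eq:Emodes} gives
\begin{equation}
\Delta m_1=\frac{m_2^2}{\pi\gamma^2}\int_0^\infty d\omega\sum_l(2l+1)\,\Gamma_l\,K_2^2(z).
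\end{equation}
This is the absorbed energy in Eqs.~(6.3)--(6.5) of Ref.~\cite{Mohsenvand}, which confirms $I_{l2}$ and the normalization.

Second, we can test the interference term against the slow-tide torque~\cite{Poisson},
\begin{equation}
\dot S_1=-\frac{32}{45}\,m_1^6\,\epsilon_{acd}
\left(\dot{\mathcal E}^a{}_b\mathcal E^{bc}+\dot{\mathcal B}^a{}_b\mathcal B^{bc}\right)\hat L^d.
\end{equation}
At leading PM order, $\mathcal E$ and $\mathcal B$ are the tidal fields along a geodesic in the field of $m_2$. With $\lambda=L^2/r^2$, the two in-plane eigenvalues of $\mathcal E$ differ by $3m_2(1+\lambda)/r^3$, and the only independent component of $\mathcal B$ has modulus $3m_2\sqrt{\lambda(1+\lambda)}/r^3$. Both patterns rotate at the rate $\gamma L/(r^2+L^2)$ with respect to a parallel-transported frame~\cite{Marck}. The torque is $\frac{32}{45}m_1^6$ times this rate times the sum of the squares of these two amplitudes,
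\begin{equation}
\dot S_1=\frac{32}{5}\,m_1^6m_2^2\,\frac{\gamma L\,(1+2\lambda)}{r^8}.
\end{equation}
On the straight line $r=b/\cos\varphi$, with $d\varphi=L\,d\tau/r^2$, we get
\begin{equation}
S_1=\frac{32\gamma\,m_1^6m_2^2}{5b^6}\left[\frac{5\pi}{16}+2(\gamma^2-1)\frac{35\pi}{128}\right],
\end{equation}
which is Eq.~\eqref{eq:LO}. Its large-$\gamma$ limit coincides with the small-$x$ limit of Eq.~\eqref{eq:main}, obtained independently from $I_{21}$ and $I_{22}$. This is the statement $\mathcal F(0)=1$.

\end{document}
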